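\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\sloppy

\begin{center}
{\large\bf Dispersion relations without subtraction constants and the
flavor singlet axial anomaly in $\phi$ meson electromagnetic production}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A point-like exchange generated by the flavor singlet axial anomaly, the
$G$-pole, has been proposed to explain $\phi$ photo- and electroproduction at
large momentum transfers. We show that these reactions admit no independent
point-like term. Suppose that the amplitudes obey dispersion relations with
any finite number of subtractions, and that the cross sections grow at most
like $s^{1-\delta}$ with $\delta>0$. Then all helicity amplitudes, at every
photon virtuality, are given by convergent integrals over their poles and
cuts, with no subtraction constant. The exponent is optimal. The anomaly
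therefore acts only through the physical spectrum. We obtain its leading
contribution in the combined chiral and $1/N_c$ expansion without adjustable
parameters. We also eliminate the unknown quark coupling from the $G$-pole
model, which lowers its cross section by about an order of magnitude.
\end{abstract}

\vskip 0.5cm
\leftline{Pacs: 11.55.Fv, 13.60.Le, 11.40.Ha}
\leftline{Keywords: axial anomaly, vector mesons, dispersion relations,
contact terms.}

\section{Introduction}

The CLAS cross sections for $\phi$ production \cite{CLAS} fall much more
slowly at large $-t$ than soft pomeron exchange predicts. Kochelev and Vento
\cite{KV,KV2} attributed the excess to the flavor singlet axial anomaly
(FSAA). In their model the Veneziano ghost \cite{WV} produces a point-like
$G$-pole exchange, which corresponds to no meson. Its strength depends on a
poorly known $\phi$-quark coupling, and its $t$ dependence on an assumed form
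factor. More recent descriptions \cite{KN} use Reggeized tree diagrams with
fitted cutoffs. In both approaches the contact terms are fixed by
prescription.

The issue is a real one for the FSAA, because the topological susceptibility
does contain a contact term which no physical state supplies \cite{WV}.
Dispersion relations at fixed $t$ cannot tell whether the same happens in a
production amplitude, since the $G$-pole is one of their subtraction
functions. We settle the question by combining relations at fixed $u$ and at
fixed $s$.

Several of our tools are old. Spin is known to improve the convergence of
dispersion integrals \cite{super}, and Roy used crossing to reduce subtraction
functions to a few constants \cite{Roy}. Two earlier results are closest to
ours. Mandelstam argued from kinematic constraints that the spin $1/2$ waves
of elastic vector-spinor scattering contain no non-Regge term, and Abers and
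Teplitz extended his argument \cite{Mand}. L'vov and Nathan fixed the
pseudoscalar contact term of real Compton scattering by a backward dispersion
relation \cite{LN}. To our knowledge, the new point here is the constructive
elimination of {\it all} subtraction constants, for real and virtual photons,
from a bound on cross sections. Neither Regge behavior nor partial wave
unitarity is used. We derive this in Section 2 and apply it to the FSAA in
Section 3.

\section{The dynamics allowed by analyticity and crossing}

We consider
\begin{equation}
\gamma^*(k,\varepsilon)+N(p)\to\phi(q,e)+N'(p')
\end{equation}
to first order in the electric charge, at fixed $Q^2=-k^2\ge0$, and neglect
the $\phi$ width. The nucleon mass is $m$, the meson mass is $M$, and
\begin{equation}
s=(k+p)^2,\quad t=(q-k)^2,\quad u=(q-p)^2,\quad s+t+u=2m^2+M^2-Q^2 .
\end{equation}
The whole physical region has $u<0$. Indeed, $q-p$ has positive energy in the
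target frame because $M>m$. If $u\ge0$, then $k=(q-p)+p'$ would be timelike.

Let $T_{\mu\lambda}$ be a helicity amplitude of the $u$ channel,
$\gamma^*\bar N'\to\phi\bar N$, and let $\theta$ be the scattering angle of
that channel. The labels $\lambda$ and $\mu$ are the helicity differences of
the initial and final pair; the other labels are omitted. The reduced amplitude
\begin{equation}
\hat T=\frac{T_{\mu\lambda}}
{(\cos\frac\theta2)^{|\lambda+\mu|}\,(\sin\frac\theta2)^{|\lambda-\mu|}}
\label{red}
\end{equation}
has no kinematic singularities in $s$ at fixed $u$ \cite{kin}. Since
$\cos\theta$ is linear in $s$, the modulus of the denominator grows like
$|s|^J$, where $J=\max(|\lambda|,|\mu|)$ equals $1/2$ or $3/2$. We call the
amplitudes with $J=3/2$ {\it stretched}. After using parity, they are 8 of
the 12 amplitudes for $Q^2=0$ and 10 of the 18 for $Q^2>0$. The $s$ channel
is the charge conjugate of the $u$ channel, so everything below also holds
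with $s\leftrightarrow u$.

Besides crossing and the discrete symmetries we make two assumptions.

(A) For every $u<0$ each reduced amplitude obeys a dispersion relation with
some finite number $n$ of subtractions,
\begin{equation}
\hat T(s,u)=P(s,u)+B(s,u)+\frac{s^n}{\pi}\int_{|s'|>r}
\frac{ds'\,\Delta(s',u)}{s'^{\,n}(s'-s)} .
\label{A}
\end{equation}
Here $P$ is an unknown polynomial in $s$, and $2i\Delta$ is the discontinuity
across the real axis. The term $B$ is the Cauchy integral around the poles and
the parts of the cuts in $|s'|\le r(u)$, anomalous cuts included, so
$B=O(1/s)$. For stable massive particles, analyticity and polynomial
boundedness at large $|s|$ follow from local field theory \cite{BEG}. For the
photon and the $\phi$ we assume them.

(B) There is a $\delta$, $0<\delta<1$, such that for every compact interval
$I$ of negative $u$
\begin{equation}
\int_I du\,\frac{d\sigma}{du}=O(|s|^{1-\delta})
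\label{B}
\end{equation}
for transverse and longitudinal photons. The reaction is
$\gamma^*N\to\phi N$ for $s\to+\infty$ and $\gamma^*\phi\to N\bar N$ for
$s\to-\infty$.

Assumption (B) is weak. It follows from the same bound on the {\it total}
photoabsorption cross sections of the nucleon and the $\phi$, and pomeron
behavior satisfies that bound with a large margin.

We first turn (\ref{B}) into a bound on $\hat T$. For $u\in I$ and large
$|s|$, the point $(s,u)$ lies in the physical region of one of the two
reactions. There the continued $T_{\mu\lambda}$ are physical amplitudes, with
the spin of each particle quantized along the direction of its $u$ channel
partner \cite{TW}. The change to the usual helicity basis is a rotation for a
massive particle and a phase for a real photon.

For a virtual photon the change of basis is a boost in the space
$\varepsilon\cdot k=0$. Its rapidity $\zeta$ is given by the product of the
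longitudinal vectors defined with respect to the old and the new partner,
\begin{equation}
\cosh\zeta=\frac{|Q^2\,l\cdot p'+(k\cdot l)(k\cdot p')|}
{\sqrt{Q^2l^2+(k\cdot l)^2}\,\sqrt{Q^2m^2+(k\cdot p')^2}} ,
\end{equation}
where $l$ is the momentum of the hadron which absorbs the photon. The product
$k\cdot p'$ is fixed by $u$. The numerator is $O(|s|)$ and the denominator
grows like $|s|$, so $\zeta$ is bounded. In all cases, therefore,
$|T_{\mu\lambda}|^2$ is at most a constant times
$s^2\,d(\sigma_T+\sigma_L)/du$, and
\begin{equation}
\int_I du\,|\hat T|^2=O(|s|^{2\nu-\delta}),\qquad \nu=\tfrac32-J\in\{0,1\}.
\end{equation}
The value on the other rim of the cut is the complex conjugate of the
amplitude of the reversed reaction. By time reversal it obeys the same bound.

We multiply by $|s|^{-2\nu}w(s)$, with $w(s)=|s|^{-1+\delta/2}$, and integrate
over large $|s|$. The double integral converges. Hence, for almost every $u$
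and after enlarging $r$ if necessary,
\begin{equation}
\int_{|s|>r}ds\;w(s)\left|\frac{\hat T(s\pm i0,u)}{s^\nu}\right|^2<\infty ,
\label{L2}
\end{equation}
and the same holds with $\Delta$ in place of $\hat T$.

Next we remove the superfluous subtractions. By the Schwarz inequality,
\begin{equation}
\left(\int_{|s|>r}\frac{ds\,|\Delta|}{|s|^{\nu+1}}\right)^2\le
\int_{|s|>r}ds\;w\left|\frac{\Delta}{s^\nu}\right|^2
\int_{|s|>r}\frac{ds}{|s|^{1+\delta/2}}<\infty .
\end{equation}
We may thus put $n=\nu$ in (\ref{A}), at the price of changing $P$. The
Hilbert transform is bounded on $L^2(|s|^\beta ds)$ for $-1<\beta<1$
\cite{Stein}, and $w$ is a weight of this type. Divide (\ref{A}) by $s^\nu$
and take its boundary value for $|s|>2r$. The left hand side is square
integrable with weight $w$ by (\ref{L2}). So is the dispersion integral, by
the theorem just quoted, and so is $B/s^\nu$. The same must then be true of
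$P/s^\nu$. But $\int w\,ds$ diverges at infinity. It follows that $P=0$ for
$\nu=0$, and that $P$ is independent of $s$ for $\nu=1$:
\begin{eqnarray}
\hat T&=&B+\frac1\pi\int_{|s'|>r}\frac{ds'\,\Delta}{s'-s}
\hspace{3.1cm}(J=3/2),
\label{unsub}\\
\hat T&=&P(u)+B+\frac s\pi\int_{|s'|>r}\frac{ds'\,\Delta}{s'(s'-s)}
\qquad(J=1/2).
\label{onesub}
\end{eqnarray}

It remains to find the functions $P(u)$. We show that, at any non-collinear
physical point, every amplitude is a linear combination of stretched
amplitudes of the $s$ and $u$ channels, with kinematic coefficients.

Regard the amplitude as a function $T(\chi_1,\chi_2,\varepsilon,e)$, linear in
the wave functions of the two nucleon legs $i=1,2$ and of the two bosons
$b=\gamma,\phi$. Complex conjugation of outgoing wave functions is understood.
Let $\Pi_{bi}$ be the plane of polarization vectors orthogonal to the momenta
of both $b$ and $i$. It is spanned by the circular polarizations
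\begin{equation}
\xi^\pm_{bi}=(x_{bi}\pm iy)/\sqrt2 ,
\end{equation}
where the unit normal $y$ to the reaction plane is common to all four planes.
Let $\chi^\pm_{bi}$ be the nucleon state which combines with $\xi^\pm_{bi}$
to give a helicity difference of modulus $3/2$. These two states have opposite
spins along the direction of $b$ in the rest frame of $i$. Each pair $(b,i)$
is the initial or final state of either the $s$ or the $u$ channel. Hence $T$
is a combination of stretched amplitudes whenever its arguments contain a pair
$(\chi^\sigma_{bi},\xi^\sigma_{bi})$, whatever the other two arguments are. We
call such combinations known, and proceed in three steps.

i) The photon and the meson are not collinear in the rest frame of nucleon 1.
For any signs $\sigma,\tau$ the spinors $\chi^\sigma_{\gamma1}$ and
$\chi^\tau_{\phi1}$ are therefore independent, and we can write
$\chi_1=z\chi^\sigma_{\gamma1}+z'\chi^\tau_{\phi1}$. This gives
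\begin{equation}
T(\chi_1,\chi_2,\xi^\sigma_{\gamma1},\xi^\tau_{\phi1})=
z\,T(\chi^\sigma_{\gamma1},\chi_2,\xi^\sigma_{\gamma1},\xi^\tau_{\phi1})+
z'\,T(\chi^\tau_{\phi1},\chi_2,\xi^\sigma_{\gamma1},\xi^\tau_{\phi1}),
\end{equation}
and both terms are known. So $T$ is known for all nucleon states when
$\varepsilon\in\Pi_{\gamma1}$ and $e\in\Pi_{\phi1}$. The same holds with
$1\leftrightarrow2$.

ii) Let $e\in\Pi_{\phi1}$. The amplitude
$T(\chi_1,\chi^\sigma_{\gamma2},\varepsilon,e)$ is known for
$\varepsilon=\xi^\sigma_{\gamma2}$. By i) it is also known for
$\varepsilon=y$, since $y\in\Pi_{\gamma1}$. These two vectors span
$\Pi_{\gamma2}$, and the two spinors $\chi^\pm_{\gamma2}$ span the states of
nucleon 2. So $T$ is known for all nucleon states when
$\varepsilon\in\Pi_{\gamma2}$ and $e\in\Pi_{\phi1}$. Again the same holds with
$1\leftrightarrow2$.

iii) In non-collinear kinematics the planes $\Pi_{b1}$ and $\Pi_{b2}$ are
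different. Together they span all vectors orthogonal to the momentum of $b$.
Hence $T$ is known for all polarizations.

Now fix $u<0$ and choose a large negative $s_0$, so that $(s_0,u)$ lies inside
the physical region of $\gamma^*\phi\to N\bar N$. Both variables are negative
there. The stretched $u$ channel amplitudes at this point are given by
(\ref{unsub}), and the stretched $s$ channel amplitudes by its partner at fixed
$s=s_0$. Steps i)--iii) give the left hand side of (\ref{onesub}) at $s_0$,
and hence $P(u)$. This works for almost every $(s_0,u)$, and the amplitudes at
the remaining $u$ follow by continuity. We have reached our main result.

{\it Under (A) and (B), every helicity amplitude of $\gamma^*N\to\phi N$, for
every $Q^2\ge0$ and in the whole physical region, is determined by convergent
dispersion integrals over poles and cuts. No subtraction constant or
subtraction function remains.}

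The exponent in (B) cannot be improved. Consider the spin structure of
pseudoscalar exchange,
\begin{equation}
{\cal O}=\bar u(p')i\gamma_5u(p)\,
\epsilon^{\mu\nu\alpha\beta}k_\mu\varepsilon_\nu q_\alpha e^*_\beta .
\label{O}
\end{equation}
It is crossing symmetric, has no singularities and gives
$d\sigma/du=O(|s|)$. For $\delta=0$ one could add any constant multiple of
${\cal O}$ without affecting (A), (B) or the discontinuities. The borderline
case is thus the point-like $G$-pole itself.

\section{FSAA contribution to $\phi$ meson photo- and electroproduction}

The $G$-pole amplitude of \cite{KV} is $c_GF_1(t){\cal O}$, with
\begin{equation}
c_G=-Ag_{G\gamma\phi}g_{GNN},\qquad F_1(t)=(1-t/M_{f_1}^2)^{-2},
\label{G}
\end{equation}
where $M_{f_1}=1.285$ GeV and $A$ is the magnitude of the Yang-Mills
topological susceptibility. With $Ag_{GNN}=-0.094$ GeV, the three models used
there for the $\phi$-quark coupling give $|c_G|=0.18$, $0.27$ and $0.29$
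GeV$^{-3}$.

To find the exact counterpart of (\ref{G}), we evaluate ${\cal O}$ in the $u$
channel c.m. frame for $\lambda=3/2$, $\mu=\pm3/2$. Let $\omega,E,\kappa$ be
the photon energy, the nucleon energy and the momentum in the initial state.
Primes denote the corresponding final quantities. Up to phases, the boson
factor in (\ref{O}) is $(\omega'\kappa\mp\omega\kappa')(1\pm\cos\theta)/2$.
Including the spinors, we get ${\cal O}=K_+\cos^3\frac\theta2$ for $\mu=3/2$
and ${\cal O}=K_-\sin^3\frac\theta2$ for $\mu=-3/2$, where
\begin{equation}
K_\pm(u)=(\omega'\kappa\mp\omega\kappa')
\left[\sqrt{(E-m)(E'+m)}\mp\sqrt{(E+m)(E'-m)}\,\right].
\end{equation}
Their product is $m(M^2+Q^2)(M^2\kappa^2+Q^2\kappa'^2)/\sqrt u$. It does not
vanish for $u<0$, where $\kappa^2$ and $\kappa'^2$ are both negative. We take
the branch $\kappa\kappa'<0$, absorb the constant phase in $K_-$, and define
\begin{equation}
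a(t,u)=\hat T_{-3/2,\,3/2}/K_-(u).
\end{equation}
Any exchange of the form $R(t){\cal O}$ contributes exactly $R(t)$ to $a$.
In terms of $t$, Eq.~(\ref{unsub}) reads
\begin{equation}
a(t,u)=\sum_{P=\pi^0,\eta,\eta'}
\frac{g_{P\gamma\phi}(Q^2)\,g_{PNN}}{m_P^2-t}
+\int\frac{dt'\,\rho(t',u)}{t'-t}.
\label{main}
\end{equation}
The integral covers the $t$ channel continuum, the nucleon pole and the $s$
channel cut. The couplings are on-shell residues and carry no form factor in
$t$.

There is no constant in (\ref{main}). A point-like term $c_G{\cal O}$ is
therefore cancelled exactly by the rest of the amplitude, and an effective
contact coupling at low energy is just the value of the integral. With the
factor $F_1$ the term (\ref{G}) is allowed, but only as a model for $\rho$,
namely for the exchange of physical $0^{-+}$ states near 1.3 GeV. It cannot be
added to those exchanges.

For real photons the high energy part of the integral is bounded by measurable
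quantities. The amplitude $a$ occurs twice in the spin sum, because of parity.
The unpolarized cross sections of $\gamma p\to\phi p$ and
$\gamma\phi\to p\bar p$ then give, respectively,
\begin{equation}
|a\,{\cal O}|^2\le32\pi(s-m^2)^2\frac{d\sigma}{du},\qquad
|a\,{\cal O}|^2\le48\pi(t-M^2)^2\frac{d\sigma}{du},
\end{equation}
with ${\cal O}=K_-\sin^3\frac\theta2$. On these cuts $|\rho|\le|a|/\pi$.

Take, for example, the CLAS energy $\sqrt s=2.76$ GeV and $t=-2$ GeV$^2$, so
that $u=-2.82$ GeV$^2$. In GeV units one finds $|{\cal O}|^2=0.161\,x^3$ along
this line, where $x=|t'+0.06|$. If both cross sections obey
$d\sigma/du\le\sigma_*$ for $x>16$, this region contributes at most
\begin{equation}
\frac1\pi\sqrt{\frac{\sigma_*}{0.161}}\int_{16}^\infty\frac{dx}{x^{3/2}}
\left[\sqrt{32\pi}\,\frac{x+4.80}{x-1.94}
+\sqrt{48\pi}\,\frac{x-1.10}{x+1.94}\right]<10.8\sqrt{\sigma_*}.
\label{tail}
\end{equation}
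In the last step each fraction was replaced by its supremum. A short distance
coupling of $0.27$ GeV$^{-3}$ generated in this region would need
$\sigma_*>240$ nb/GeV$^2$. That is a hundred times the $G$-pole cross section
at the CLAS energy and the same $u$.

If the left hand side of (\ref{B}) is even $O(|s|^{-1-\delta})$, as expected
for baryon exchange, the argument of Section 2 applies to $t\,a$ as well.
Subtracting $t$ times (\ref{main}) from the relation for $t\,a$ gives
\begin{equation}
\sum_Pg_{P\gamma\phi}\,g_{PNN}+\int dt'\rho(t',u)=0 .
\label{sc}
\end{equation}

We now identify the FSAA in (\ref{main}). From here on we use the usual PCAC
approximations. Label the axial currents of $u+d$ and of $s$ quarks by
$i=l,s$. The decay constants of $P=\eta,\eta'$ form the matrix
\begin{equation}
f_l^P=\frac{2\sqrt6f^{0P}+2\sqrt3f^{8P}}{3},\qquad
f_s^P=\frac{\sqrt6f^{0P}-2\sqrt3f^{8P}}{3},
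\end{equation}
where $f^{0P}$ and $f^{8P}$ are those of Shore \cite{Shore}. In this basis his
generalized Dashen--Gell-Mann--Oakes--Renner relations are
\begin{equation}
H_{ij}\equiv\sum_Pf_i^Pm_P^2f_j^P,\qquad
H=\begin{pmatrix}\mu_l+16A&8A\\8A&\mu_s+4A\end{pmatrix},
\label{H}
\end{equation}
with $\mu_l=4f_\pi^2m_\pi^2$ and $\mu_s=4f_K^2m_K^2-2f_\pi^2m_\pi^2$. We put
\begin{equation}
v_i=\sum_Pf_i^Pg_{P\gamma\phi},\qquad b_i=\sum_Pf_i^Pg_{PNN}.
\end{equation}
The octet Goldberger-Treiman relation, which has no gluonic term, is
$b_l-2b_s=2mg_8$, where $g_8=\Delta u+\Delta d-2\Delta s$.

The sum of the $\eta$ and $\eta'$ poles in (\ref{main}) is identically
\begin{equation}
R(t)=\frac{m_\eta^2m_{\eta'}^2R(0)-tZ}{(m_\eta^2-t)(m_{\eta'}^2-t)},
\label{R}
\end{equation}
with $R(0)=v^TH^{-1}b$ and $Z=v^T(ff^T)^{-1}b$. Inverting (\ref{H}) we obtain
\begin{equation}
R(0)=\frac{8Amg_8(v_l-2v_s)+\mu_sv_lb_l+\mu_lv_sb_s}
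{\mu_l\mu_s+A(16\mu_s+4\mu_l)} .
\label{R0}
\end{equation}

Count the quark masses and $t$ as $O(1/N_c)$ \cite{KL}. Then $A$ and $\mu_i$
are $O(1)$, $f=O(\sqrt{N_c})$ and $m_P^2=O(1/N_c)$. The OZI rule suppresses
$v_l/v_s$, $b_s/b_l$ and the off-diagonal part of $ff^T$ by $1/N_c$. The $Z$
term in (\ref{R}) and the last two terms in (\ref{R0}) are therefore
corrections of relative order $1/N_c$. Heavier isoscalar pseudoscalars need
one OZI violation and have no small denominator, so they enter at relative
order $1/N_c^2$. So does (\ref{G}), because $Ag_{G\gamma\phi}=O(v_s/N_c)$ and
$Ag_{GNN}=O(b_l/N_c)$. The leading isoscalar $0^{-+}$ exchange is thus
$R_A(t){\cal O}$, with
\begin{equation}
R_A(t)=\frac{16\sqrt3\,Amg_8\sum_Pf^{8P}g_{P\gamma\phi}(Q^2)}
{\mu_l\mu_s+A(16\mu_s+4\mu_l)}\;
\frac{m_\eta^2m_{\eta'}^2}{(m_\eta^2-t)(m_{\eta'}^2-t)} .
\label{RA}
\end{equation}

This amplitude vanishes for $A=0$, so it is entirely an effect of the FSAA.
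The double propagator is the familiar mixing of light and strange quark pairs
through the ghost \cite{WV}, and $\eta$ exchange itself is a standard
ingredient of the models \cite{Titov,KN}. What (\ref{RA}) adds is a
normalization which needs neither gluonic coupling, no $\phi$-quark coupling
and no value of $g_{\eta'NN}$. It falls like $1/t^2$, so it satisfies
(\ref{sc}) by itself. In (\ref{G}) this falloff was put in through $F_1$.

We take from \cite{Shore} $f_\pi=92.4$ MeV, $f_K=113$ MeV,
$A=1.33\times10^{-3}$ GeV$^4$ and
\begin{eqnarray}
f^{0\eta}=22.8\pm5.7\ {\rm MeV},&&f^{0\eta'}=104.2\pm4.0\ {\rm MeV},\nonumber\\
f^{8\eta}=98.4\pm1.4\ {\rm MeV},&&f^{8\eta'}=-36.1\pm1.2\ {\rm MeV}.
\end{eqnarray}
The radiative widths of the $\phi$ \cite{PDG} give
$g_{\eta\gamma\phi}=-0.209\pm0.002$ GeV$^{-1}$ and
$g_{\eta'\gamma\phi}=0.216\pm0.004$ GeV$^{-1}$. Their relative sign is that of
$f_s^\eta$ and $f_s^{\eta'}$. With $g_8=0.585\pm0.025$ \cite{AAC} we get, at
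$Q^2=0$,
\begin{equation}
R_A(0)=-2.1\pm0.1\ {\rm GeV}^{-3},
\label{num}
\end{equation}
where the error is that of the inputs only. This is about eight times the
middle value of $|c_G|$. Using the value $A=(180\ {\rm MeV})^4$ of \cite{KV} in
(\ref{RA}) changes it by less than 1\%.

The same inputs remove the unknown parameter from the $G$-pole model. In
\cite{KV} the $\phi$ couples only to strange quarks, with strength $C_\phi$, so
only the strange axial current has a triangle term. Written for each current
separately, the Ward identity of that model is
\begin{equation}
v_l+4Ag_{G\gamma\phi}=0,\qquad
v_s+2Ag_{G\gamma\phi}=-C_\phi\sqrt{\alpha_{em}/\pi^3}.
\label{two}
\end{equation}
Only the sum of these equations, without the $\eta$ term, was used in
\cite{KV}. (For the joint use of singlet and octet identities in these decays
see also \cite{BFT}.) The first equation does not contain $C_\phi$. Treating
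the errors as independent, we find $v_l=-0.0038\pm0.0025$ and $v_s=0.047$, and
hence
\begin{equation}
g_{G\gamma\phi}=0.7\pm0.5\ {\rm GeV}^{-4},\qquad
|c_G|=0.067\pm0.044\ {\rm GeV}^{-3}.
\label{cG}
\end{equation}
The second equation then requires $|C_\phi|=3.2$, instead of $4.4$--$5.3$. At
the central value the $G$-pole cross section is 7 to 19 times smaller than in
\cite{KV}, and the coupling is within two standard deviations of zero.
Eq.~(\ref{cG}) inherits the assumptions of that model, including ideal
$\phi$-$\omega$ mixing.

We finally give the cross section of an exchange $R(t){\cal O}$. The nucleon
spin average is $-t$. For real $\varepsilon$, the sum over the meson
polarizations is the Gram determinant of $k,\varepsilon,q$, which equals
$-\varepsilon^2\Lambda/4+Q^2(\varepsilon\cdot q)^2$, with
$\Lambda=(M^2-Q^2-t)^2+4M^2Q^2$. In the Hand convention this gives
\begin{equation}
\frac{d\sigma_T}{dt}+\epsilon\,\frac{d\sigma_L}{dt}=
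\frac{-t\,|R(t)|^2\left[\Lambda+2(1+2\epsilon)Q^2q_T^2\right]}
{64\pi(s-m^2)\sqrt{(s+Q^2-m^2)^2+4m^2Q^2}} ,
\label{cross}
\end{equation}
where $\epsilon$ is the photon polarization parameter and $q_T$ is the meson
momentum transverse to the photon. For (\ref{RA}) the $Q^2$ dependence of $R$
is that of the transition form factors $g_{P\gamma\phi}(Q^2)$, which are
measurable in other reactions. For photoproduction at $\sqrt s=2.76$ GeV the
separate contributions to $d\sigma/dt$, in nb/GeV$^2$, are
\begin{center}
\begin{tabular}{lccc}
\hline
$-t$ (GeV$^2$)&2&3&4\\
\hline
Eq.~(\ref{RA}), extrapolated&6.0&4.3&3.3\\
$G$-pole of \cite{KV}, $|c_G|=0.27$ GeV$^{-3}$&2.4&2.4&2.3\\
$G$-pole with Eq.~(\ref{cG})&0.15&0.15&0.14\\
\hline
\end{tabular}
\end{center}

The leading FSAA term gives a flat tail of the order of magnitude which was
needed in \cite{KV} to describe the data. The first row is not a controlled
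prediction, however, because the expansion behind (\ref{RA}) requires small
$|t|$. For example, take $b_s=0$, which corresponds to the estimate of
$g_{GNN}$ in \cite{KV}. The full pole term (\ref{R}) then exceeds (\ref{RA})
by about 10\% at $t=0$, but by 80\% at $-t=2$ GeV$^2$. At such transfers the
$\pi^0$ pole and the integral in (\ref{main}) must be kept as well.

\section{Conclusion}

Analyticity, crossing and a weak bound on cross sections determine all
amplitudes of $\phi$ photo- and electroproduction from their poles and cuts.
The FSAA can change masses, residues and discontinuities, but it cannot add a
point-like term to them. The derivation of Section 2 applies unchanged to
$J/\Psi$ production, for which a large $G$-pole term near threshold was also
suggested \cite{KV}. It applies at $u<0$ to the $\rho$ and the $\omega$, as far
as their widths can be neglected.

The $G$-pole ansatz is replaced by the representation (\ref{main}), whose high
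energy part can be bounded by measurable cross sections. At small $|t|$ the
leading effect of the FSAA is the parameter-free amplitude (\ref{RA}). The
$G$-pole model enters two orders later in $1/N_c$. Once both of its Ward
identities are imposed, its central value is too small to explain the CLAS
excess.

We have not evaluated the continuum in (\ref{main}), and so we do not claim
that the FSAA dominates at large $-t$. That question now depends only on
absorptive parts. Data on backward $\phi$ photoproduction and on
$p\bar p\to\phi\gamma$ in flight would bound their high energy contribution
through (\ref{tail}).

\end{document}
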